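# A short proof of the Guibas–Odlyzko conjecture on the number of period sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa_n$ be the number of period sets of words of length $n$. Rivals, Sweering and Wang proved that $\kappa_n\le n^{(\log_2 n+3)/2}$, which settled a conjecture of Guibas and Odlyzko. We prove the same inequality from the definition of a period, by one short recurrence. The induction is on a period of the word rather than on its length. The recurrence also gives a sharper estimate, which determines $\kappa_n$ up to a polynomial factor.

## 1. Introduction

Fix an alphabet with at least two letters. A word $w=w_0\cdots w_{n-1}$ has *period* $p\ge0$ if $w_i=w_{i+p}$ whenever $0\le i<n-p$. In particular, every integer $p\ge n$ is vacuously a period. The *period set* $P(w)$ consists of the periods in $\{0,\dots,n-1\}$.

An integer $p$ in this range belongs to $P(w)$ exactly when the prefix of length $n-p$ is also a suffix. Such a prefix is called a *border*, and we count $w$ as a border of itself. Let $\kappa_n$ be the number of distinct period sets (also called autocorrelations) of words of length $n$.

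### Previous results

Guibas and Odlyzko [2] proved that
$$\frac1{2\ln 2}+o(1)\le\frac{\ln\kappa_n}{\ln^2 n}\le\frac1{2\ln(3/2)}+o(1)$$
and conjectured that the ratio converges. Rivals and Rahmann [4] refined the lower bound. Their estimate implies
$$\frac{\ln\kappa_n}{\ln^2 n}\ge\frac1{2\ln2}\Big(1-\frac{\ln\ln n}{\ln n}\Big)^2-O\Big(\frac1{\ln n}\Big).\tag{1}$$
Rivals, Sweering and Wang settled the conjecture by improving the upper bound.

**Theorem 1** (Rivals, Sweering and Wang [5]). *For every $n\ge2$,*
$$\frac{\ln\kappa_n}{\ln^2 n}\le\frac1{2\ln 2}+\frac3{2\ln n}.\tag{2}$$
*Moreover, $\ln\kappa_n/\ln^2n\to 1/(2\ln2)$ as $n\to\infty$.*

To my knowledge, (2) is the best upper bound previously known, and the proof in [5] is its only earlier proof.

### What is new

The main contribution is the proof of (2) in Section 2. It needs neither the irreducible period sets and forward closures on which [5] is built, nor the Fine–Wilf theorem [1]. Section 3 gives a short construction for the known lower bound, so that all of Theorem 1 is proved without quoting any result.

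Section 4 deduces from the same recurrence that (1) is sharp.

**Theorem 2.** *As $n\to\infty$,*
$$\log_2\kappa_n=\tfrac12(\log_2n-\log_2\log_2n)^2+O(\log n).$$

The upper bound in Theorem 2 appears to be new. The bounds (1) and (2) on $\kappa_n$ differ by a factor $n^{\log_2\log_2n+O(1)}$, and Theorem 2 reduces this to $n^{O(1)}$. Section 5 compares the two proofs of (2) and says which ideas they share.

## 2. The upper bound

For an integer $q\ge1$, put
$$F(q)=\sup_{n\ge1}\ \#\{P(w): w\text{ has length }n\text{ and period }q\}.$$
Here $q$ need not be the least positive period. Every word of length $n$ has period $n$, so $\kappa_n\le F(n)$.

**Lemma.** *For every $q\ge1$,*
$$F(q)\le 1+2\sum_{r=1}^{q-1}F\big(\min(r,q-r)\big).$$

*Proof.* Fix $n$, and let $w$ have length $n$ and period $q$. Extend $w$ to an infinite sequence $w_0w_1w_2\cdots$ of period $q$, choosing the missing letters arbitrarily if $n<q$.

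All multiples of $q$ are periods of $w$. If $P(w)$ contains nothing else, then it is determined, and this accounts for the term $1$.

Otherwise, let $p$ be the least element of $P(w)$ not divisible by $q$, and let $v$ be the border of length $n-p$. As $v$ is both a prefix and a suffix of $w$, the borders of $w$ no longer than $v$ are exactly the borders of $v$. Hence
$$P(w)=\{jq:0\le jq<p\}\ \cup\ \big(p+P(v)\big),$$
and it suffices to count the pairs $(p,P(v))$. Let $r\in\{1,\dots,q-1\}$ be the residue of $p$ modulo $q$. Since $w_{i+p}=w_{i+r}$, we have
$$w_i=w_{i+r}\qquad(0\le i<n-p).\tag{3}$$

*Given $r$, there are at most two choices for $p$.* If $n-p\ge q$, then (3) holds for $q$ consecutive indices, and therefore for all $i\ge0$. So $r\in P(w)$, and $p=r$ by minimality. Otherwise $n-q<p<n$, and this interval contains at most one integer with residue $r$.

*Given $p$, there are at most $F(\min(r,q-r))$ choices for $P(v)$.* The length of $v$ is known, and $v$ has period $r$ by (3). It also has period $q-r$: if $i\ge0$ and $i+q-r<n-p$, then (3) at the index $i+q-r$ gives $w_{i+q-r}=w_{i+q}=w_i$. ∎

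**Proof of (2).** The function $U(x)=x^{(\log_2x+3)/2}$ is increasing for $x\ge1$, and it satisfies $U(1)=1$ and $U(x)=2x\,U(x/2)$. The lemma gives $F(1)\le U(1)$. For $q\ge2$ we have $1\le\min(r,q-r)\le q/2$ in every term of the sum, so by induction
$$F(q)\le1+2(q-1)\,U(q/2)\le 2q\,U(q/2)=U(q).$$
Thus $\kappa_n\le U(n)$. Taking logarithms gives (2). ∎

## 3. The lower bound and the limit

As in [2, 4], we count period sets in which each border is more than twice as long as the preceding one. The following explicit family is enough.

Let $n\ge4$, and put
$$L=\log_2n,\qquad \ell=\log_2(n/L),\qquad k=\lfloor\ell\rfloor-1.$$
Then $k\ge0$, $k+2\le L$ and $2^{k+1}\le n/L$. Hence $(k+2)2^{k+1}\le n$.

Choose integers $g_1,\dots,g_k$ with $2^{i-1}<g_i\le2^i$. There are $2^{k(k-1)/2}$ ways to do so. Using two letters $\mathtt0$ and $\mathtt1$, define
$$v_0=\mathtt1,\qquad v_i=v_{i-1}\,\mathtt0^{g_i}\,v_{i-1}.$$
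By induction $|v_i|\le(i+1)2^i$ for $i\le k$. So $g_{k+1}:=n-2|v_k|$ is at least $2^{k+1}$, and one more step of the construction gives a word $v_{k+1}$ of length exactly $n$.

Since the $g_i$ strictly increase, the block $\mathtt0^{g_i}$ occurs only once in $v_i$. A border of $v_i$ longer than $v_{i-1}$ ends in $\mathtt1$, so it contains this block. Its occurrences as a prefix and as a suffix must then coincide, so it is $v_i$ itself.

It follows that the borders of $v_{k+1}$ are exactly $v_0,\dots,v_{k+1}$. Its period set therefore determines every $g_i=|v_i|-2|v_{i-1}|$. Different choices give different period sets, and so
$$\log_2\kappa_n\ge\tfrac12k(k-1)=\tfrac12\ell^2-O(L).\tag{4}$$
Since $\ell\sim L$, the bounds (2) and (4) give $\ln\kappa_n/\ln^2n\to1/(2\ln2)$. This completes the proof of Theorem 1. ∎

## 4. The second-order term

In Section 2 we bounded every term of the sum by $U(q/2)$. Keeping the sum gives Theorem 2. We compare $F$ with the series
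$$E(x)=\sum_{m\ge0}\frac{x^m}{m!\,2^{m(m-1)/2}},$$
a device that goes back to Mahler's work on binary partitions [3]. It satisfies $E(0)=1$ and $E'(x)=E(x/2)$, and it is increasing and convex on $[0,\infty)$.

We claim that $F(q)\le E(2q-2)$ for all $q\ge1$. The case $q=1$ is clear. The numbers $\min(r,q-r)$ for $1\le r<q$ are a rearrangement of the numbers $\lfloor j/2\rfloor$ for $2\le j\le q$. By induction and convexity, each such $j$ satisfies
$$2F(\lfloor j/2\rfloor)\le2E(j-2)=2E'(2j-4)\le E(2j-2)-E(2j-4).$$
Summing over $j$ and applying the lemma proves the claim. In particular, $\kappa_n\le E(2n)$.

With $L$ and $\ell$ as in Section 3, we have $2n=L\,2^{\ell+1}$. The inequality $am-m^2/2\le a^2/2$ then gives
$$E(2n)=\sum_{m\ge0}\frac{L^m}{m!}\,2^{(\ell+3/2)m-m^2/2}\le e^{L}\,2^{(\ell+3/2)^2/2}.$$
Hence $\log_2\kappa_n\le\frac12\ell^2+O(L)$. Together with (4), this proves Theorem 2. ∎

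**Correlations.** The *correlation* of two words $x,y$ of length $n$ is the set of $p\in\{0,\dots,n-1\}$ for which the suffix of $x$ of length $n-p$ is a prefix of $y$. Let $\delta_n$ be the number of correlations. As observed in [5], a nonempty correlation is determined by the length and the period set of the longest such suffix. Taking $x=y$ shows that every period set is a correlation. Therefore
$$\kappa_n\le\delta_n\le1+\kappa_1+\dots+\kappa_n\le(n+1)E(2n).$$
So Theorem 2 also holds for $\delta_n$. This recovers and sharpens the other limit proved in [5], namely $\ln\delta_n/\ln^2n\to1/(2\ln2)$.

## 5. Comparison with the earlier proof

The proof in [5] (I follow the arXiv version) encodes a period set by its irreducible periods $0=a_0<\dots<a_k$, a notion from [4]. It has five steps:

1. Develop the closure under forward propagation, and characterise the minimal generating set of a period set.
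2. Construct auxiliary integers $q_i\le n/2^i$ by an induction with several cases.
3. Deduce that $k\le\log_2n$.
4. Use the Fine–Wilf theorem to confine $a_{i+1}$ to fewer than $2q_i$ positions.
5. Sum the resulting products over $k$.

Two ideas in our lemma have counterparts in steps 2 and 4, and the credit for them belongs to [5]. A new period is within $q/2$ of a multiple of $q$, and it lies near one end of the word.

The simplification comes from counting words with a *prescribed* period, uniformly in their length. With this hypothesis, the induction passes to the border $v$ and forgets all earlier periods. We never have to decide whether $p$ is forced by them, so steps 1 and 3 disappear. Working modulo $q$ makes the content of steps 2 and 4 an immediate consequence of the single identity (3). Step 5 is replaced by the identity $U(x)=2x\,U(x/2)$.

A bound of this recursive shape was anticipated by Flammenkamp. According to Sillke [6], he conjectured in 1984 that $\kappa_n\le G(n)$, where $G(0)=1$ and $G(n)=2\sum_{0\le m<n/2}G(m)$. Our recurrence has essentially this form with $4$ in place of $2$. His sharper inequality is not proved here.
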